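\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\RR{\mathbb{R}}
\def\dist{\mathop{\rm dist}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\begin{document}

\title{On the simultaneous recovery of sound speed and source in
thermoacoustic tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In thermoacoustic tomography one records, on a surface enclosing a
body, the wave produced by an unknown initial pressure. It is a
long-standing question whether this single record determines the sound
speed as well. Earlier uniqueness theorems require the competing speeds
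to be ordered, otherwise related, or of a special form, or they
restrict the source. We prove uniqueness for all piecewise analytic
speeds with disjoint analytic interfaces and for every non-zero source,
in every dimension $n\ge2$. No non-trapping, smallness or monotonicity
condition is imposed. The proof adapts an argument of G.~Ambartsoumian
and P.~Kuchment, who treated a nodal surface of a wave as a wall and
confronted the delay caused by this wall with unique continuation.
\end{abstract}

\section{Introduction}

Thermoacoustic and photoacoustic tomography (TAT for short) make images
with sound that originates inside the object. A brief electromagnetic
pulse heats the tissue, the tissue expands, and detectors around it
pick up the resulting wave. The image sought is the initial pressure
$f$. When the sound speed $c$ is known, the theory is well developed.
For constant $c$ it amounts to inverting spherical means
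\cite{AK,FPR}. For variable $c$ see \cite{AgK,SU09} and the survey
\cite{KK}.

In practice the speed is not known, and a wrong guess distorts the
image. One would therefore like to extract both $c$ and $f$ from the
same record. Whether this is possible even in principle is one of the
basic open questions of the subject \cite{KK}.

The purpose of this paper is to answer the question for piecewise
analytic speeds. The number, shapes and nesting of the interfaces are
unknown, and so is the speed between them. The source is any non-zero
function. It may change sign, overlap the interfaces, or fill the whole
body. The question for arbitrary smooth speeds is not settled here.

The idea comes from a different uniqueness problem. Building on
\cite{FPR}, Ambartsoumian and Kuchment \cite{AK} studied surfaces on
which a free wave vanishes at all times. Such a surface acts as a wall,
so a signal has to travel around it. Yet the wave also solves an
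equation across the surface, and unique continuation does not allow the
signal to be late. We apply this reasoning to the outer boundary of the
region where two candidate speeds differ. On that boundary the
difference of the two waves vanishes together with its gradient. The
boundary turns out to be a wall for the pair of waves, except along a
thin set, which contains the points where the interfaces of the two
media cross.

There is an obstacle: a source that fills the body produces a wave with
no arrival time. We remove the source by analytic continuation in the
frequency. At the imaginary frequency $i\tau$, the role of a delay $t$
is then played by an attenuation $e^{-\tau t}$.

Section \ref{S:known} states the problem, reviews earlier work and
collects the tools. The theorem and its consequences are proved in
Section \ref{S:main}. Remarks and acknowledgements close the paper.

\section{Formulation of the problem and known results}\label{S:known}

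Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded Lipschitz domain. A
{\bf speed} is a measurable function $c$ on $\RR^n$ that lies between
two positive constants and equals $1$ outside $\Omega$. Speeds that
agree almost everywhere are identified. A {\bf source} is a function
$f\in H^1(\RR^n)$ supported in $\bar\Omega$. The pressure solves
\begin{equation}\label{E:wave}
u_{tt}=c^2\Delta u \ \mbox{ in } \RR^n\times(0,\infty),\qquad
u|_{t=0}=f,\quad u_t|_{t=0}=0,
\end{equation}
and the {\bf data} are the values of $u$ on
$\partial\Omega\times(0,\infty)$.

\begin{problem}\label{P:main}
Do the data determine both $c$ and $f$, provided that $f\ne0$?
\end{problem}

Stefanov and Uhlmann recovered the speed from a known source under
convexity assumptions \cite{SU13a}. They also showed that the
linearization of Problem \ref{P:main} is unstable in every Sobolev
scale \cite{SU13b}. Finch and Hickmann \cite{FH} observed that two
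speeds with the same data have a whole interval of transmission
eigenvalues, and they deduced uniqueness for radial speeds in odd
dimensions. This route is limited by the theorems on discreteness of
transmission eigenvalues, such as \cite{Sy}, which need the contrast to
keep one sign near the boundary. The difference of two unrelated speeds
has no reason to do so.

Another line of work uses low frequency expansions \cite{LU,KM,KU}. It
requires a relation between the two speeds, such as harmonicity of
$c_1^{-2}-c_2^{-2}$ or monotonicity, or conditions on the source. The
result closest to ours is due to Kian and Liu \cite{KL}. It covers
piecewise constant speeds whose inclusions are balls or belong to
certain more general classes, under an admissibility condition on the
pair $(c,f)$. Moradifam \cite{Mo} obtains uniqueness when $f$ and $c$
are linked by a constitutive law. For a known excitation, Isakov
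\cite{Is} used wave propagation and unique continuation to recover an
interface given by a graph in a half-space. A large Laplace parameter
is the basic tool of the enclosure method, see \cite{IK}.

We work in the following class.

\begin{definition}\label{D:pa}
A speed $c$ is {\bf piecewise analytic} if there is a compact embedded
real-analytic hypersurface $\Sigma$ without boundary, possibly
disconnected or empty, with two properties. The function $c$ is
real-analytic off $\Sigma$. Near each point of $\Sigma$, its
restriction to either side extends analytically across $\Sigma$.
\end{definition}

If the two extensions agree near one point of a component of $\Sigma$,
they agree along all of it, and we discard that component. Then
$\Sigma$ is exactly the set of points near which $c$ is not analytic.
We call it the {\bf interface} of $c$. The speed need not jump there.

The model for our argument is the following result.

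\begin{theorem}\label{T:AK}\cite{AK}
Suppose that the spherical means of $f\in C(\RR^n)$ vanish on all
spheres centered on an algebraic hypersurface $S$. Let $H$ be a
component of $\RR^n\setminus S$ and $x\in\bar H$. Then the distance
from $x$ to $H\cap\mbox{\rm supp}\,f$ is the same whether it is
measured along paths in $H$ or along straight lines.
\end{theorem}

In its proof, the domain of dependence for the Dirichlet problem in $H$
shows that the wave needs at least the first distance to reach $x$.
Unique continuation in $\RR^n$ shows that it needs at most the second.
We shall need counterparts of both steps.

Write $q=c^{-2}\ge q_0>0$. At the frequency $i\tau$, $\tau>0$, the wave
equation becomes
\begin{equation}\label{E:U}
\Delta U=\tau^2qU .
\end{equation}
Its solutions are complex-valued and belong to $H^2_{loc}$, hence to
$C^1$. A solution that vanishes on an open subset of a connected open
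set vanishes throughout that set. Kato's inequality gives
$\Delta|U|\ge\tau^2q_0|U|$, so $|U|$ is subharmonic. Comparison with
the mean of $e^{\sqrt{q_0}\tau\theta\cdot(y-x)}$ over unit vectors
$\theta$ gives
\begin{equation}\label{E:decay}
|U(x)|\le C_n\,e^{-\sqrt{q_0}\,\tau r/2}\max_{|y-x|=r}|U(y)|
\end{equation}
whenever (\ref{E:U}) holds in the ball $|y-x|\le r$.

We shall deal with families of solutions indexed by a sequence
$\tau\to\infty$. Call such a family {\bf moderate} if on every ball it
is bounded by $e^{C\tau}$ for large $\tau$, with $C$ depending on the
ball. Call it {\bf negligible} on a set if it is uniformly
$O(e^{-A\tau})$ there for every $A$.

\begin{proposition}\label{P:analytic}
Let $c$ be piecewise analytic with interface $\Sigma$, and let $U$ be a
moderate family of solutions of (\ref{E:U}) in $\RR^n$.
\begin{enumerate}
\item[(i)] Every point $p\in\RR^n$ has a complex neighborhood,
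independent of $\tau$, to which $U$ extends holomorphically with a
bound $e^{C\tau}$. For $p\in\Sigma$ this refers to each of the two
one-sided restrictions of $U$.
\item[(ii)] If $U$ is negligible on one ball, it is negligible on every
ball.
\end{enumerate}
\end{proposition}
{\bf Proof.} We use the standard device of adding a variable. The
function $U(x)e^{i\tau y}$ solves the elliptic equation
$(\Delta_x+q(x)\partial_y^2)H=0$, which does not contain $\tau$.
Solutions of an elliptic transmission problem with analytic interface
and coefficients are analytic up to the interface from each side. See
\cite[Ch.~5]{CDN}, or flatten the interface, fold, and apply
\cite[\S6.7]{Mor}. Baire's theorem, applied to the Banach space of
$L^2$ solutions in a fixed neighborhood of $(p,0)$, shows that the
complex neighborhood can be chosen independently of $H$, with a bound
$C\|H\|_{L^2}$. This gives (i).

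Holomorphic functions that are bounded by $e^{C\tau}$ on a complex ball
and negligible on a real open subset of it are negligible on its
compact subsets, by the two constants theorem. By (i), negligibility of
$U$ and $\nabla U$ therefore spreads through a component of
$\RR^n\setminus\Sigma$, up to its boundary. The Cauchy data of $H$ for
an adjacent component are then negligible. H\"older stability for the
elliptic Cauchy problem \cite{ARRV} makes $U$ negligible on a ball in
that component. There are finitely many components, so (ii) follows.
$\Box$

The next lemma will serve as our unique continuation principle. It is a
local form of the classical fact that a non-zero function of
exponential type, bounded on the real line, has a convergent
logarithmic integral \cite{Koo}.

\begin{lemma}\label{L:disc}
Let $v$ be subharmonic near the disc $|s|\le r$. Suppose that $v\le A$
on the disc and $v(s)\le-\kappa|s|$ on $[-r,r]$, where $\kappa\ge0$.
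Then
\begin{equation}\label{E:disc}
v(s)\le|\Im s|\Big(C+\frac{2\kappa}{\pi}\log|s|\Big),
\qquad 0<|s|\le r/2,
\end{equation}
with $C=C(r,A,\kappa)$. If $\kappa>0$, then $v(0)\le-c_0$ for some
$c_0=c_0(r,A,\kappa)>0$.
\end{lemma}
{\bf Proof.} In the upper half-disc write $s=x+iy=|s|e^{i\theta}$. The
function
$$
\frac{2\kappa}{\pi}\big(y\log|s|+x(\theta-\pi/2)\big)
$$
is bounded and harmonic, and equals $-\kappa|s|$ on the diameter. Its
second term is non-positive. Adding a large multiple of the harmonic
measure of the arc, we obtain a majorant of $v$. That harmonic measure
is $O(y)$ for $|s|\le r/2$. The lower half-disc is treated in the same
way, and (\ref{E:disc}) follows. If $\kappa>0$, choose a circle on
which the bracket in (\ref{E:disc}) is at most $-1$, and apply the
sub-mean value inequality. $\Box$

Take $\kappa=0$ and $v=\tau^{-1}\log|g|$, and use Cauchy's estimate on
$|s|=1/\tau$. We obtain a Bernstein inequality for holomorphic $g$ and
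large $\tau$:
\begin{equation}\label{E:Bern}
|g|\le e^{A\tau}\mbox{ for }|s|\le r,\quad |g|\le1\mbox{ on }[-r,r]
\quad\Longrightarrow\quad |g'(0)|\le C\tau .
\end{equation}

Finally, we recall the free resolvent $R_0(k)=(-\Delta-k^2)^{-1}$,
$0<\arg k<\pi$. As an operator from $L^2_{comp}$ to $H^2_{loc}$, it
continues holomorphically to the Riemann surface $\Lambda$ of $\log k$.
The difference $E(k)=R_0(k)-R_0(e^{i\pi}k)$ has the kernel
\begin{equation}\label{E:E}
a_nk^{n-2}\int_{S^{n-1}}e^{ik\theta\cdot(x-y)}\,d\theta ,
\end{equation}
where $a_n$ is a constant \cite[Ch.~1]{Mel}. In odd dimensions one may
simply read $-k$ for $e^{i\pi}k$.

\section{Uniqueness for piecewise analytic speeds}\label{S:main}

Our main result is the following.

\begin{theorem}\label{T:main}
Let $n\ge2$, let $c_1,c_2$ be piecewise analytic speeds, and let
$f_1,f_2$ be sources with $f_1\ne0$. If the corresponding solutions of
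(\ref{E:wave}) agree on $\partial\Omega\times(0,\infty)$, then
$c_1=c_2$ and $f_1=f_2$.
\end{theorem}

We begin by removing the source. This step uses no regularity of the
speed. Fix an open ball $B\supset\bar\Omega$. The operator
$P=-c^2\Delta$ is self-adjoint and non-negative in $L^2(q\,dx)$. For
$0<\arg k<\pi$ put
$$
v(k)=(P-k^2)^{-1}f,\qquad h(k)=qf+k^2(q-1)v(k).
$$
Then $h(k)$ is supported in $B$, $v(k)=R_0(k)h(k)$, and
$$
T(k)h(k)=qf,\qquad\mbox{where } T(k)=I-k^2(q-1)R_0(k)
\mbox{ on }L^2(B).
$$
The operator $T(k)-I$ is compact. For $0<\arg k<\pi$ the operator
$T(k)$ is injective, since $k^2$ is not an eigenvalue of $P$. By the
analytic Fredholm theorem, $T(k)^{-1}$, $h(k)$ and $v(k)$ continue
meromorphically to $\Lambda$. The equation $(-\Delta-k^2q)v(k)=qf$
persists. Hence
$$
U(k)=v(k)-v(e^{i\pi}k)
$$
solves the homogeneous equation. In particular $U(i\tau)$ solves
(\ref{E:U}) in $\RR^n$.

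For real $k$, this is essentially the solution used in \cite{FH}. At
imaginary $k$, the second term lies on a non-physical sheet, and we
have no useful upper bound for it. What matters is that the size of $U$
cannot vary too fast from one ball to another.

\begin{proposition}\label{P:doubling}
Let $f\ne0$. There is a sequence $\tau\to\infty$, avoiding any given
countable set, such that $U(i\tau)$ is defined and non-zero on $B$, and
the family $U(i\tau)/\|U(i\tau)\|_{L^2(B)}$ is moderate.
\end{proposition}
{\bf Proof.} Since $h(k)-h(e^{i\pi}k)=k^2(q-1)U(k)$, we have
\begin{equation}\label{E:LS}
U(k)=E(k)h(k)+k^2R_0(e^{i\pi}k)\big((q-1)U(k)\big).
\end{equation}
Let $\Phi(k)$ be the restriction of $E(k)h(k)$ to $B$.

We claim that $\Phi\not\equiv0$. Otherwise (\ref{E:LS}) shows that
$(q-1)U(k)$ is annihilated by $T(e^{i\pi}k)$. It therefore vanishes for
$k$ off a discrete set, and by (\ref{E:LS}) again $U(k)=0$ on $B$. For
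$k>0$ off a countable set, this means that the boundary values of
$\langle(P-z)^{-1}f,f\rangle$ at $z=k^2\pm i0$ are equal. By Stone's
formula, the spectral measure of $f$ is carried by a countable set. But
$P$ has no eigenvalues. Positive ones are excluded by Rellich's lemma
and unique continuation, and a square integrable harmonic function is
zero. Thus $f=0$, which proves the claim.

Let now $k=i\tau$ with $\tau$ complex and $\Re\tau\ge1$. For
$\lambda\ge0$ we have $|\lambda+\tau^2|\ge|\tau|$, so
$\|h(i\tau)\|_{L^2}\le C|\tau|$. If $d$ is the diameter of $B$, formula
(\ref{E:E}) shows that
$$
\tau^{1-n}e^{-d\tau}\Phi(i\tau)
$$
is bounded and holomorphic in this half-plane. Since it is not
identically zero, the Phragm\'en--Lindel\"of theorem prevents it from
decaying faster than every exponential on the real axis. So there are
$A$ and arbitrarily large real $\tau$ with
$\|\Phi(i\tau)\|_{L^2(B)}>e^{-A\tau}$. This condition is open, so we
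can avoid the poles and any other countable set.

For large real $\tau$ and any ball $B'$, both $E(i\tau)$ and
$R_0(e^{i\pi}i\tau)=R_0(i\tau)-E(i\tau)$ map $L^2(B)$ to $L^2(B')$ with
norm at most $e^{C\tau}$. Hence (\ref{E:LS}) gives
$$
\|\Phi\|_{L^2(B)}\le e^{C\tau}\|U\|_{L^2(B)},\qquad
\|U\|_{L^2(B')}\le e^{C\tau}\big(1+\|U\|_{L^2(B)}\big).
$$
Along our sequence, the first inequality bounds $\|U\|_{L^2(B)}$ from
below by $e^{-C\tau}$. The second then gives
$\|U\|_{L^2(B')}\le e^{C\tau}\|U\|_{L^2(B)}$ with a larger $C$.
Pointwise bounds follow because $|U|$ is subharmonic. $\Box$

We turn to the geometry. Let $c_1\ne c_2$ be piecewise analytic, with
interfaces $\Sigma_1,\Sigma_2$, and put $q_j=c_j^{-2}\ge q_0$. Denote
by $K$ the essential support of $q_1-q_2$, by $G$ the unbounded
component of $\RR^n\setminus K$, and set
$$
X=\RR^n\setminus G.
$$
The set $X$ is compact and has non-empty interior, and
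$\partial X=\partial G\subset K$.

Call a point $p\in\partial X$ {\bf regular} if the following holds near
$p$. The set $\Sigma_1\cup\Sigma_2$ is a single analytic hypersurface,
$X=\{\rho\ge0\}$ for the signed distance $\rho$ to it, and
\begin{equation}\label{E:order}
q_1-q_2=\rho^m\,b\quad\mbox{on }\{\rho>0\},
\end{equation}
where $m\ge0$ is an integer and $b$ is analytic near $p$ with
$b(p)\ne0$. The remaining points of $\partial X$ form a closed set $Z$.

\begin{lemma}\label{L:geom}
One has $\partial X\subset\Sigma_1\cup\Sigma_2$. If
$z\in\partial X\cap\Sigma_i$, then $\Sigma_i$ lies in $X$ near $z$.
Moreover, there are an analytic parametrization $\gamma$ of $\Sigma_i$
near $z=\gamma(0)$, a vector $e\in\RR^{n-1}$ and $\kappa>0$ such that
\begin{equation}\label{E:escape}
\dist(\gamma(se),Z)\ge\kappa|s|\qquad\mbox{for all small real }s.
\end{equation}
\end{lemma}
{\bf Proof.} Near a point of $\partial G$ outside
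$\Sigma_1\cup\Sigma_2$, the function $q_1-q_2$ would be analytic and
would vanish on an open set. This contradicts $\partial G\subset K$.

Suppose that a component $S$ of $\Sigma_i$ meets $G$. The interfaces
coincide in $G$, so $S$ shares an open piece with a component of the
other interface. By analyticity the two components are equal. The
one-sided extensions of $q_1$ and $q_2$ agree near one point of $S$,
hence along all of $S$. Thus $S$ misses $K$, and $S\subset G$. It
follows that the component through $z$ lies in $X$.

Next, let $p\in\partial X$ be a point near which
$\Sigma_1\cup\Sigma_2$ is a single hypersurface. It cuts a small ball
about $p$ into two halves, on each of which $q_1-q_2$ is analytic. One
half meets $G$, so $q_1=q_2$ on it and it lies in $G$. On the other
half $q_1\not\equiv q_2$, since $p\in K$, so that half lies in $K$.
Thus $p$ is regular unless the leading coefficient in (\ref{E:order})
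vanishes at $p$.

Now work in a small ball about $z$. Each $q_j$ has at most two analytic
branches there. Fix $j$ with $z\in\Sigma_j$, and let $\rho_j$ be the
signed distance to $\Sigma_j$. Write each non-zero difference of a
branch of $q_1$ and a branch of $q_2$ as $\rho_j^mb$, with
$b\not\equiv0$ on $\Sigma_j$. Let $Q_j$ be the product of the
restrictions of these functions $b$ to $\Sigma_j$. If the other
interface passes through $z$ and differs from $\Sigma_j$ near $z$,
include its signed distance as one more factor. Then $Q_j$ is a
non-zero analytic function on $\Sigma_j$ near $z$. By the preceding
paragraph, $Z$ is contained near $z$ in the union of the sets
$\{Q_j=0\}\subset\Sigma_j$.

Every limiting direction at $z$ of the set $\{Q_j=0\}$ lies in
$T_z\Sigma_j$ and annihilates the lowest homogeneous Taylor term of
$Q_j$. These directions and their opposites form a nowhere dense subset
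of $T_z\Sigma_i$, whether or not the two tangent planes coincide.
Parametrize $\Sigma_i$ as a graph over $T_z\Sigma_i$ and choose a unit
vector $e$ outside these subsets. If (\ref{E:escape}) failed for every
$\kappa$, then $e$ or $-e$ would be a limiting direction of $Z$ at $z$.
$\Box$

The next theorem is the counterpart of the domain of dependence
argument in Theorem \ref{T:AK}. It says that a pair of solutions which
agree in $G$ can enter $X$ only through $Z$.

\begin{theorem}\label{T:wall}
Let $U_1,U_2$ be moderate families of solutions of
$\Delta U_j=\tau^2q_jU_j$ in $\RR^n$. Suppose that $U_1=U_2$ in $G$ and
$$
\max_X|U_1|=\max_X|U_2|=1.
$$
Then $Z\ne\emptyset$, and there is $\epsilon_1>0$ such that
\begin{equation}\label{E:wall}
|U_j(x)|\le\exp\big(-\epsilon_1\tau\dist(x,Z)+o(\tau)\big)
\end{equation}
uniformly for $x\in X$ and $j=1,2$.
\end{theorem}
{\bf Proof of the theorem.} Put $\epsilon=\sqrt{q_0}/(10n)$. If
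$Z=\emptyset$, let $\phi=0$. Otherwise let $\phi$ be a small multiple
of the regularized distance to $Z$ \cite[Ch.~VI]{St}. Thus $\phi$ is
$\epsilon$-Lipschitz, is smooth off $Z$, vanishes on $Z$, and satisfies
$\phi\ge\epsilon_1\dist(\cdot,Z)$ for some $\epsilon_1>0$.

Let the maximum of $e^{\tau\phi(x)}|U_j(x)|$ over $x\in X$ and $j=1,2$
be attained at $(x_\tau,j_\tau)$. It suffices to show that every limit
point of $x_\tau$ belongs to $Z$. Indeed, $Z$ is then non-empty and
$\phi(x_\tau)\to0$, so the maximum is at most $e^{o(\tau)}$.

Suppose that $x_\tau\to p\notin Z$ along a subsequence. Set
$W_j=U_j/|U_{j_\tau}(x_\tau)|$. The denominator is at least
$\exp(-\tau\max_X\phi)$, so the families $W_j$ are moderate. They
satisfy $|W_{j_\tau}(x_\tau)|=1$ and
\begin{equation}\label{E:W}
|W_j(x)|\le e^{\tau(\phi(x_\tau)-\phi(x))}
\le e^{\epsilon\tau|x-x_\tau|},\qquad x\in X.
\end{equation}

{\it Step 1. The maximum is attained near the wall.} If the ball of
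radius $L/\tau$ about $x_\tau$ lies in $X$, then (\ref{E:decay}) and
(\ref{E:W}) give $1\le C_ne^{(\epsilon-\sqrt{q_0}/2)L}$. This bounds
$L$. So there are points $p_\tau\in\partial X$ with
$|x_\tau-p_\tau|\le C/\tau$, and $p$ is a regular point of
$\partial X$. Rotate the coordinates so that the last axis points along
the inner normal to $X$ at $p$. In the variable $\xi=\tau(x-p_\tau)$,
the set $X$ converges to the half-space $\xi_n\ge0$.

{\it Step 2. Compactness up to the wall.} Parametrize $\partial X$ near
$p$ by an analytic map $\gamma$, with $p_\tau=\gamma(y_\tau)$. Let
$g_\tau=W_1\circ\gamma=W_2\circ\gamma$. By Proposition
\ref{P:analytic}(i), $g_\tau$ is holomorphic and bounded by $e^{C\tau}$
in a fixed complex ball. Since $\phi$ is smooth near $p$, the first
inequality in (\ref{E:W}) and Taylor's formula give
$|g_\tau(y)|\le Ce^{\tau\ell_\tau(y)}$ for real $y$ in a fixed ball,
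where
$$
\ell_\tau(y)=-\nabla(\phi\circ\gamma)(y_\tau)\cdot(y-y_\tau)
+C\,(y-y_\tau)\cdot(y-y_\tau).
$$
Apply (\ref{E:Bern}) along real lines to a constant multiple of the
holomorphic function $g_\tau e^{-\tau\ell_\tau}$. For every fixed $L$
we obtain $|\nabla g_\tau|\le C_L\tau$ when $|y-y_\tau|\le L/\tau$.

In the variable $\xi$, the functions $W_j$ and their Laplacians are
therefore bounded on bounded parts of the rescaled set $X$, and their
boundary values are uniformly Lipschitz there. Hence the $W_j$ are
uniformly H\"older continuous up to the boundary. Along a subsequence
they converge to functions $V_j$, continuous in $\xi_n\ge0$, with
\begin{equation}\label{E:V}
\Delta V_j=\alpha_jV_j\ \mbox{ for }\xi_n>0,\qquad
|V_j|\le Ce^{\epsilon|\xi|},\qquad
V_1=V_2=:g\ \mbox{ for }\xi_n=0.
\end{equation}
Here $\alpha_j\ge q_0$ is the limit of $q_j$ at $p$ from inside $X$.
Since $\tau(x_\tau-p_\tau)$ is bounded, one of $V_1,V_2$ is non-zero.

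{\it Step 3. The difference.} The function $w=W_1-W_2$ is supported in
$X$ and satisfies
$$
(\tau^2q_1-\Delta)w=-\tau^2(q_1-q_2)W_2
$$
in $\RR^n$. By (\ref{E:order}), $|q_1-q_2|\le C|x-p_\tau|^m$ almost
everywhere. So (\ref{E:W}) and Kato's inequality give
$$
(\tau^2q_0-\Delta)|w|\le C\tau^{2-m}e^{2\epsilon\tau|x-p_\tau|}.
$$
Convolving with the positive fundamental solution of $\tau^2q_0-\Delta$
and using $2\epsilon<\sqrt{q_0}$, we find
$|w|\le C\tau^{-m}e^{2\epsilon\tau|x-p_\tau|}$. By interior estimates,
a subsequence of $\tau^mw(p_\tau+\xi/\tau)$ converges in
$C^1_{loc}(\RR^n)$. The limit $w_\infty$ vanishes for $\xi_n\le0$, is
$O(e^{2\epsilon|\xi|})$, and solves
\begin{equation}\label{E:winf}
(\alpha_1-\Delta)w_\infty=-b(p)\,\xi_n^m\,V_2\,\chi_{\{\xi_n>0\}}.
\end{equation}

{\it Step 4. The half-space problem has only the zero solution.} Write
$\xi=(\xi',t)$ and $\lambda_j(\eta)=(\alpha_j+\eta\cdot\eta)^{1/2}$.
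These functions are holomorphic in the tube
$|\Im\eta|\le\sigma:=\sqrt{q_0}/2$, and $\Re\lambda_j\ge\sigma$ there.

Let $\Pi_t$ be the Poisson kernel of $\alpha_j-\Delta$ in the
half-space. It is positive and even, and its Fourier transform in
$\xi'$ is $e^{-t\lambda_j}$. In particular,
$\int\Pi_t(y)e^{\epsilon|y|}dy$ is bounded in $t$. We have
\begin{equation}\label{E:Poisson}
V_j(\cdot,t)=\Pi_t*g .
\end{equation}
Indeed, the difference of the two sides has zero boundary values and
grows at most like $e^{\epsilon|\xi|}$. It vanishes by odd reflection
and (\ref{E:decay}).

Take any Gaussian $\varphi$ on $\RR^{n-1}$, and define $\psi(\xi',t)$
by its Fourier transform in $\xi'$:
$$
\hat\psi(\eta,t)=e^{-t\lambda_1}(\lambda_1+\lambda_2)^{m+1}
\hat\varphi(\eta).
$$
Then $\Delta\psi=\alpha_1\psi$. A shift of the contour of integration
shows that $\psi$ and $\nabla\psi$ are $O(e^{-\sigma|\xi|})$ for
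$t\ge0$. As $2\epsilon<\sigma$ and $w_\infty$ has zero Cauchy data at
$t=0$, we may multiply (\ref{E:winf}) by $\psi$ and integrate by parts.
Since $b(p)\ne0$, this gives $\int_{t>0}t^mV_2\psi\,d\xi=0$. Insert
(\ref{E:Poisson}) for $j=2$, move the convolution onto $\psi$, and use
$$
(\lambda_1+\lambda_2)^{m+1}\int_0^\infty
t^me^{-t(\lambda_1+\lambda_2)}\,dt=m!\,.
$$
The result is $\int g\varphi\,d\xi'=0$. The center and the width of
$\varphi$ are arbitrary, so $g=0$. Then (\ref{E:Poisson}) gives
$V_1=V_2=0$, contrary to Step 2. $\Box$

It remains to play the two estimates against each other. The wall
forces attenuation at a linear rate away from $Z$. A solution that
continues across the wall cannot be attenuated in this way.

\medskip\noindent
{\bf Proof of Theorem \ref{T:main}.} The Laplace transform in time of
the $j$-th wave is $\tau v_j(i\tau)$. Hence $v_1(i\tau)-v_2(i\tau)$
vanishes on $\partial\Omega$. It belongs to $H^2(\RR^n)$ and is
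annihilated by $\tau^2-\Delta$ outside $\bar\Omega$, so it vanishes
there. By analytic continuation, $v_1(k)=v_2(k)$ outside $\bar\Omega$
on all of $\Lambda$, and so $U_1(k)=U_2(k)$ there.

Suppose that $c_1\ne c_2$. Apply Proposition \ref{P:doubling} to
$(c_1,f_1)$, avoiding the poles of $U_2$. Write $U_j$ for $U_j(i\tau)$
divided by $\|U_1(i\tau)\|_{L^2(B)}$. In the connected set $G$ both
functions solve the same equation, so $U_1=U_2$ on $\bar G$. By the
maximum principle,
$$
M_\tau:=\max_X|U_1|=\max_{\partial X}|U_1|=\max_X|U_2|.
$$
The family $U_1$ is moderate and has norm $1$ in $L^2(B)$. By
Proposition \ref{P:analytic}(ii), it is not negligible on $X$. So
$M_\tau\ge e^{-A\tau}$ for some $A$ along a subsequence. After division
by $M_\tau$, both families are moderate and Theorem \ref{T:wall}
applies.

Choose $z_\tau\in\partial X$ with $|U_1(z_\tau)|=|U_2(z_\tau)|=1$.
Passing to a subsequence, we may assume that all $z_\tau$ lie on the
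same interface $\Sigma_i$ and converge to a point $z$. Take $\gamma$,
$e$ and $\kappa$ from Lemma \ref{L:geom}, write
$z_\tau=\gamma(y_\tau)$ with $y_\tau\to0$, and put
$$
g_\tau(s)=U_i\big(\gamma(y_\tau+se)\big).
$$
By Proposition \ref{P:analytic}(i), these functions are holomorphic
near a fixed disc $|s|\le r$ and bounded there by $e^{C\tau}$. Shrink
$r$ if necessary. For real $s\in[-r,r]$, the point $\gamma(y_\tau+se)$
lies in $X$, at distance at least $\kappa|s|-C|y_\tau|$ from $Z$. By
(\ref{E:wall}), there are numbers $0\le\delta_\tau\to0$ such that
$$
\tau^{-1}\log|g_\tau(s)|-\delta_\tau\le-\epsilon_1\kappa|s|
\qquad\mbox{on }[-r,r].
$$
Lemma \ref{L:disc} now gives
$\tau^{-1}\log|g_\tau(0)|\le\delta_\tau-c_0$, with $c_0>0$ independent
of $\tau$. This contradicts $|g_\tau(0)|=1$. Hence $c_1=c_2$.

Finally, consider the function $U(i\tau)$ built from the common speed
and the source $f_1-f_2$. It vanishes outside $\bar\Omega$, and hence
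everywhere by unique continuation. By Proposition \ref{P:doubling},
this is possible only if $f_1=f_2$. $\Box$

In particular, one measurement determines any finite collection of
homogeneous inclusions with disjoint analytic boundaries, together with
their speeds. The proof used the data only through the values of
$v_j(i\tau)$ on $\partial\Omega$, which yields two further
consequences.

\begin{corollary}
Suppose that $\partial\Omega$ is connected and analytic, and that
$c_j=1$ and $f_j=0$ near $\partial\Omega$. Then Theorem \ref{T:main}
holds with the data restricted to $\Gamma\times(0,\infty)$, for any
non-empty relatively open $\Gamma\subset\partial\Omega$.
\end{corollary}
{\bf Proof.} The function $v_1(i\tau)-v_2(i\tau)$ is analytic near
$\partial\Omega$. If it vanishes on $\Gamma$, it vanishes on all of
$\partial\Omega$. $\Box$

\begin{corollary}
Let $c_j$ and $f_j$ be as in Theorem \ref{T:main}, and let $u_j$ be the
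finite energy solution of $\partial_tu_j=c_j^2\Delta u_j$ in $\RR^n$
with $u_j|_{t=0}=f_j$. If $u_1=u_2$ on $\partial\Omega\times(t_1,t_2)$
for some $0\le t_1<t_2$, then $c_1=c_2$ and $f_1=f_2$.
\end{corollary}
{\bf Proof.} The solutions are analytic in $t>0$ with values in $H^1$,
so their traces agree for all $t>0$. It remains to note that
$\int_0^\infty e^{-\tau^2t}u_j\,dt=v_j(i\tau)$. $\Box$

\section{Additional remarks}
\begin{enumerate}
\item Problem \ref{P:main} remains open for arbitrary smooth speeds.
Analyticity entered our proof through Proposition \ref{P:analytic} and
the structure of $\partial X$. The logarithmic gain in Lemma
\ref{L:disc} requires a curve in $X$ that leaves $Z$ at a linear rate
in both directions. Two smooth interfaces can touch along a Cantor set
of positive measure, and then no such curve need exist. The same
difficulty occurs at a convex corner of $X$. For these reasons our
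argument does not cover non-analytic interfaces, corners or junctions.

\item Proposition \ref{P:doubling} holds for all bounded measurable
speeds. It replaces an unknown source by a sequence of source-free
solutions of controlled growth, and it may be useful in other classes
of media.

\item Theorem \ref{T:main} can be compared with the theorem of Kohn and
Vogelius \cite{KV} on piecewise analytic conductivities. Their
partitions may have corners, but their data consist of infinitely many
measurements with known inputs.

\item The theorem also holds if the unknown source is the initial
velocity and the initial displacement is zero, as in \cite{AK}. The
Laplace transform of the wave is then $v(i\tau)$, and nothing else
changes.

\item The proof gives no stability estimate, and for the wave equation
it uses the record at all positive times. We do not know whether a
finite observation time suffices.
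\end{enumerate}

\section{Acknowledgements}
The confrontation of a wall with unique continuation is owed to
\cite{AK} and \cite{FPR}. The passage from thermoacoustic data to
solutions of the homogeneous equation goes back to \cite{FH}. The
reduction to a half-space in Theorem \ref{T:wall} follows the usual
pattern for elliptic problems with a large parameter, which was applied
to transmission eigenvalues in \cite{Ro}.

\end{document}
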